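\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand\ip[2]{\langle #1, #2\rangle}
\newcommand\absip[2]{|\langle #1, #2\rangle|}
\newcommand\dico{\Phi}
\newcommand\atom{\varphi}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of the average case guarantee for\\ Orthogonal Matching Pursuit (OMP)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proof, in a few lines and from the definitions alone, of Schnass' theorem that OMP recovers a well-conditioned support if the coefficients decay. It uses no probability and no matrix inverse, and it yields a stronger statement. For $S$ coefficients decaying geometrically at rate $\alpha<1$ and a dictionary of coherence $\mu$, recovery is certain, whatever the signs, as soon as $S\mu^2<\frac{3}{16}(1-\alpha)$. The same approach also shortens the proof of the companion theorem for noisy signals and lowers its failure probability.
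\end{abstract}

\noindent{\bf Keywords:} sparse approximation; Orthogonal Matching Pursuit; coefficient decay; elementary proof

\section{Introduction}

A signal $y\in\R^d$ is $S$-sparse in a dictionary $\dico=(\atom_1,\ldots,\atom_K)$ of unit norm atoms if $y=\dico_Ix_I$ for a set $I$ of $S$ indices, its support. Here an index set in a subscript selects the corresponding columns of a matrix or entries of a vector. A standard way to search for the support is Orthogonal Matching Pursuit (OMP), \cite{prk93}. Let $P(\dico_J)$ be the orthogonal projection onto the span of the atoms indexed by $J$. Starting from $J=\emptyset$, each step of OMP
\begin{align*}
&\mbox{forms the residual}\quad r_J=y-P(\dico_J)y\quad\mbox{and}\\
&\mbox{adds to $J$ an index $k$ for which}\quad \absip{\atom_k}{r_J}\quad\mbox{is maximal.}
\end{align*}
In terms of the coherence $\mu=\max_{j\neq k}\absip{\atom_j}{\atom_k}$, OMP finds every support if $2S\mu<1$, \cite{tr04}. For quickly decaying coefficients this can be relaxed to $S\mu<1$, but no further if nothing else is known about the dictionary, \cite{hds16}.

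To reach larger sparsity levels, Schnass, \cite{sc18}, considered signals of the form
\begin{align}\label{model}
y={\sum}_k\sigma_kc_k\atom_{p(k)}\qquad\mbox{with}\qquad \delta_I:=\|\dico_I^\star\dico_I-\I\|_{2,2}\leq\tfrac12,
\end{align}
where $\sigma_k=\pm1$, $c_1\geq\ldots\geq c_S>0$, $c_k=0$ for $k>S$, $p$ is a permutation and $I=\{p(1),\ldots,p(S)\}$. We write $^\star$ for the transpose, $\I$ for the identity and $\|\cdot\|_{2,2}$ for the operator norm. The bound on $\delta_I$ is part of the model. It is motivated by the fact that random supports are typically well conditioned far beyond $S\mu\approx 1$, \cite{tr08}. The coefficients are required to decay, in the sense that for an integer $t\geq1$ and some $0<\lambda\leq S$
\begin{align}\label{decay}
c_{i+t}/c_i\leq 1-\lambda/S\qquad\mbox{for all } i\leq S.
\end{align}
The main result of \cite{sc18}, Theorem~1 in the corrected arXiv version, says that for independent, uniformly distributed signs OMP finds $I$ with probability at least $1-2SK^{1-2m}$, provided that
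\begin{align}\label{oldcond}
\left(t\left\lceil\frac{S}{\lambda}\right\rceil+\sqrt{\frac{mtS\log K}{\lambda}}+1\right)S\mu^2\leq\frac1{13}.
\end{align}
Its proof confines OMP to a family of admissible sub-supports, on which it combines several deterministic estimates with Hoeffding's inequality and union bounds.

The simplest earlier argument we know is due to Ruetz and Schnass, \cite[Section~4.2]{rs21}, who also discovered that the signs need not be random. Their theorem concerns random supports, but the deterministic part of its proof applies to the model above. It inserts the explicit formula for $P(\dico_J)$ into the residual and estimates the resulting products of blocks of the Gram matrix.

\medskip
\noindent{\bf Contribution:} We prove the theorem of \cite{sc18} with failure probability zero and under a weaker condition, without ever computing the projection. Two of the ideas involved are borrowed. Showing that the vector of inner products is uniformly close to a sparse coefficient vector is the strategy of Davenport and Wakin, \cite{dw10}, and also underlies \cite{rs21}. Using orthogonality to bound a least squares error in terms of itself is a step in Foucart's analysis of Hard Thresholding Pursuit, \cite{fo11}, see also \cite{sxl13}. Our observation is that both ideas can be applied to the same error vector, after which nothing else is left to estimate.

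\medskip
\noindent{\bf Organisation:} Section~\ref{sec_noiseless} contains the main theorem with its complete proof. Section~\ref{sec_noisy} adapts the argument to noisy signals, and Section~\ref{sec_disc} concludes.

\section{Noiseless Case}\label{sec_noiseless}

The decay parameters will only enter through the quantity
\[
T:=tS/\lambda .
\]
Condition \eqref{oldcond} implies $TS\mu^2\leq\frac1{13}<\frac3{16}$, so the following result contains Theorem~1 of \cite{sc18}.

\begin{theorem}\label{th_noiseless}
Let $y$ be as in \eqref{model}, with coefficients satisfying \eqref{decay}. If
\begin{align}\label{newcond}
TS\mu^2<\frac{3}{16},
\end{align}
then for every choice of signs OMP recovers the full support in $S$ steps.
\end{theorem}

The idea is to treat the residual as a sparse signal in its own right. Outside the current sub-support it has the same coefficients as $y$. Its remaining coefficients are unknown, but we only need to know that they are not too large. This follows from orthogonality, since each of them exactly cancels the interference from the other atoms, and on a well-conditioned support the interference is small.

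\begin{proof}
Number the atoms so that $I=\{1,\ldots,S\}$ and $y=\dico x$ with $x_k=\sigma_kc_k$. Suppose that OMP has so far selected $J\subsetneq I$, and let $i$ be the smallest index in $L:=I\setminus J$. Cutting $c_i,c_{i+1},\ldots$ into blocks of length $t$, we get from monotonicity and \eqref{decay} that
\begin{align}\label{tail}
\|c_L\|_1\leq tc_i\sum_{n\geq0}(1-\lambda/S)^n=Tc_i,\qquad\mbox{and so}\qquad\|c_L\|_2^2\leq Tc_i^2.
\end{align}
Since $y-r_J$ is a combination of the atoms in $J$, we have $r_J=\dico z$ for a vector $z$ that agrees with $x$ outside $J$. In particular, $z$ is supported on $I$. The inner products compared by OMP are the entries of
\[
\dico^\star r_J=z+h,\qquad\mbox{where}\qquad h:=(\dico^\star\dico-\I)z.
\]
They vanish on $J$, so $z_J=-h_J$. As $\|h_I\|_2\leq\delta_I\|z\|_2$ by the definition of $\delta_I$, this gives
\begin{align}\label{energy}
\|z\|_2^2=\|h_J\|_2^2+\|c_L\|_2^2\leq\tfrac14\|z\|_2^2+Tc_i^2 .
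\end{align}
The entries of $\dico^\star\dico-\I$ are at most $\mu$ in modulus, so Cauchy--Schwarz, \eqref{energy} and \eqref{newcond} yield
\begin{align}\label{sup}
\|h\|_\infty^2\leq S\mu^2\|z\|_2^2\leq\tfrac43\,TS\mu^2c_i^2<\tfrac14c_i^2 .
\end{align}
Hence $\absip{\atom_i}{r_J}=|x_i+h_i|>c_i/2$, whereas $\absip{\atom_k}{r_J}=|h_k|<c_i/2$ for $k\notin I$. The next index therefore lies in $L$, and the claim follows by induction.
\end{proof}

To see what has been saved compared with \cite{rs21}, recall that the proof there starts from
\[
r_J=\dico_Lx_L-\dico_J(\dico_J^\star\dico_J)^{-1}\dico_J^\star\dico_Lx_L .
\]
Testing this against the atoms inside and outside the support produces four error terms. Controlling them takes row norm bounds for four blocks of $\dico^\star\dico-\I$, as well as operator norm bounds for $(\dico_J^\star\dico_J)^{-1}$ and $\dico_J^\star\dico_L$. Above there is the single error term $h$, and its two estimates come directly from the definitions of $\delta_I$ and $\mu$.

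The shorter route also loses less. Let $\gamma\leq\sqrt S\mu$ be the largest Euclidean norm of a row of $(\dico^\star\dico-\I)_I$. For arbitrary coefficients and any $\delta_I<1$, the steps \eqref{energy} and \eqref{sup} show that the next atom is correct whenever
\[
4\gamma^2\|x_L\|_2^2<(1-\delta_I^2)\|x_L\|_\infty^2 .
\]
The blockwise estimates lead to the same criterion with $(1-\delta_I)^2$ in place of $1-\delta_I^2$, which for $\delta_I=\frac12$ is three times more restrictive.

Finally, if $c_{i+1}\leq\alpha c_i$ for some $\alpha<1$, we may take $t=1$ and $\lambda=(1-\alpha)S$. Then \eqref{newcond} becomes $S\mu^2<\frac3{16}(1-\alpha)$, as stated in the abstract.

\section{Noisy Case}\label{sec_noisy}

Now let OMP be run on
\begin{align}\label{noisymodel}
\tilde y=y+\eta,
\end{align}
where $y$ is as in \eqref{model} and $\eta$ is sub-Gaussian with parameter $\rho$, that is, $\E\, e^{\ip{v}{\eta}}\leq e^{\rho^2\|v\|_2^2/2}$ for all $v\in\R^d$. By Markov's inequality we then have, for $v\neq0$ and $\theta>0$,
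\begin{align}\label{subgauss}
\P\big(\absip{v}{\eta}>\theta\big)\leq2\exp\left(-\frac{\theta^2}{2\rho^2\|v\|_2^2}\right).
\end{align}
Theorem~2 of \cite{sc18} says that the first $s$ steps are correct with probability at least $1-4sK^{1-2m}$, if $c_s\geq14\rho\sqrt{m\log K}$ and the product of $\mu+2s\mu^2$ with the bracket in \eqref{oldcond} is at most $\frac1{10}$. Since that bracket exceeds $T$, this is contained in the next result. As in \cite{sc18}, we split the noise along the atoms with the largest coefficients. A counting argument allows us to do so only once, and to ignore the order in which the atoms are found.

\begin{theorem}\label{th_noisy}
Let $\tilde y$ be as in \eqref{noisymodel}, with coefficients satisfying \eqref{decay}, and let $s\leq S$ and $m>0$. If
\begin{align}\label{noisycond}
T(\mu+2s\mu^2)\leq\frac1{10}\qquad\mbox{and}\qquad c_s\geq12\rho\sqrt{m\log K},
\end{align}
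then with probability at least $1-2K^{1-2m}$, simultaneously for all signs, the first $s$ steps of OMP select $s$ distinct atoms of the support.
\end{theorem}

\begin{proof}
Number the atoms as before and let $A=\{1,\ldots,s\}$. Write $\eta=\dico e+w$, where $e$ is supported on $A$ and $w=\eta-P(\dico_A)\eta$. Then $g:=\dico^\star w$ vanishes on $A$. Each of the $K$ numbers $e_k$, $k\in A$, and $g_k$, $k\notin A$, has the form $\ip{v}{\eta}$ for a fixed $v$ with $\|v\|_2^2\leq2$. Indeed, $v$ is either a row of the pseudo-inverse $\dico_A^\dagger$, where $\|\dico_A^\dagger\|_{2,2}^2\leq(1-\delta_I)^{-1}\leq 2$, or an orthogonal projection of an atom. By \eqref{subgauss} and a union bound we have
\begin{align}\label{event}
\|e\|_\infty\leq c_s/4\qquad\mbox{and}\qquad\|g\|_\infty\leq c_s/4
\end{align}
outside an event of probability at most $2K\exp(-c_s^2/(64\rho^2))\leq2K^{1-2m}$. From now on we assume \eqref{event}.

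Suppose that OMP has selected $J\subset I$ with $|J|<s$. The smallest index $i$ in $L=I\setminus J$ then belongs to $A$. The residual is $\tilde r_J=\dico z+w$, where $z$ agrees with $x+e$ outside $J$, and
\[
\dico^\star\tilde r_J=z+h+g,\qquad\mbox{where again}\qquad h:=(\dico^\star\dico-\I)z.
\]
We have $|e_k|\leq c_k/4$ for all $k$. Moreover, $g_J$ has at most $|J\setminus A|$ non-zero entries, and $|J\setminus A|\leq|A\setminus J|$ because $|J|<|A|$. With \eqref{tail} it follows that
\begin{align}\label{noisytail}
\|z_L\|_1\leq\tfrac54Tc_i\qquad\mbox{and}\qquad16\|g_J\|_2^2\leq|A\setminus J|\,c_s^2\leq\|c_L\|_2^2\leq Tc_i^2 .
\end{align}
Orthogonality now gives $z_J=-h_J-g_J$. Since $h_J=(\dico_J^\star\dico_J-\I)z_J+\dico_J^\star\dico_Lz_L$, we obtain
\[
\|z_J\|_2\leq\tfrac12\|z_J\|_2+\mu\sqrt s\,\|z_L\|_1+\|g_J\|_2 .
\]
We solve this for $\|z_J\|_2$ and then use \eqref{noisytail} and \eqref{noisycond}, which in particular implies $Ts\mu^2\leq\frac1{20}$, to get
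\begin{align*}
\|h\|_\infty\leq\mu\|z_L\|_1+\mu\sqrt s\,\|z_J\|_2
&\leq(\mu+2s\mu^2)\|z_L\|_1+2\mu\sqrt s\,\|g_J\|_2\\
&\leq\frac{c_i}8+\frac{c_i}{2\sqrt{20}}<\frac{c_i}4 .
\end{align*}
Since $|z_i|\geq\frac34c_i$ and $g_i=0$, we have $\absip{\atom_i}{\tilde r_J}>c_i/2$. For $k\notin I$ we have $z_k=0$ and $|g_k|\leq c_i/4$, so $\absip{\atom_k}{\tilde r_J}<c_i/2$. Thus the next index lies in $L$, and induction completes the proof.
\end{proof}

\section{Discussion}\label{sec_disc}

Both recovery theorems of \cite{sc18} follow from two facts about the residual: it differs from the signal by a combination of the selected atoms, and it is orthogonal to them. In the noiseless case each of the three hypotheses is used once, the decay in \eqref{tail}, the conditioning in \eqref{energy} and the coherence in \eqref{sup}. The average case nature of the result lies entirely in the assumption $\delta_I\leq\frac12$, and a logarithmic factor only appears when one verifies this assumption for a random support. A natural next question is whether the analysis of OMP with a perturbed dictionary, \cite{prs22}, can be shortened in the same way.

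\begin{thebibliography}{10}

\bibitem{dw10}
M.~A. Davenport and M.~B. Wakin.
Analysis of Orthogonal Matching Pursuit using the restricted isometry property.
{\em IEEE Transactions on Information Theory}, 56(9):4395--4401, 2010.

\bibitem{fo11}
S.~Foucart.
Hard Thresholding Pursuit: an algorithm for compressive sensing.
{\em SIAM Journal on Numerical Analysis}, 49(6):2543--2563, 2011.

\bibitem{hds16}
C.~Herzet, A.~Dr\'emeau, and C.~Soussen.
Relaxed recovery conditions for OMP/OLS by exploiting both coherence and decay.
{\em IEEE Transactions on Information Theory}, 62(1):459--470, 2016.

\bibitem{prs22}
M.-C. Pali, S.~Ruetz, and K.~Schnass.
Average performance of OMP and Thresholding under dictionary mismatch.
{\em IEEE Signal Processing Letters}, 29, 2022.

\bibitem{prk93}
Y.~C. Pati, R.~Rezaiifar, and P.~S. Krishnaprasad.
Orthogonal Matching Pursuit: recursive function approximation with applications to wavelet decomposition.
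In {\em Asilomar Conference on Signals, Systems and Computers}, 1993.

\bibitem{rs21}
S.~Ruetz and K.~Schnass.
Submatrices with non-uniformly selected random supports and insights into sparse approximation.
{\em SIAM Journal on Matrix Analysis and Applications}, 42(3):1268--1289, 2021. arXiv:2012.02082.

\bibitem{sc18}
K.~Schnass.
Average performance of Orthogonal Matching Pursuit (OMP) for sparse approximation.
{\em IEEE Signal Processing Letters}, 25(12):1865--1869, 2018. Corrected version: arXiv:1809.06684.

\bibitem{sxl13}
C.-B. Song, S.-T. Xia, and X.-J. Liu.
Improved analyses for SP and CoSaMP algorithms in terms of restricted isometry constants.
arXiv:1309.6073, 2013.

\bibitem{tr04}
J.~A. Tropp.
Greed is good: algorithmic results for sparse approximation.
{\em IEEE Transactions on Information Theory}, 50(10):2231--2242, 2004.

\bibitem{tr08}
J.~A. Tropp.
On the conditioning of random subdictionaries.
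{\em Applied and Computational Harmonic Analysis}, 25(1):1--24, 2008.

\end{thebibliography}

\end{document}
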